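\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[On the index of Steklov maximizers]{On the index of free boundary minimal surfaces maximizing Steklov eigenvalues}
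\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the Morse index of a free boundary minimal surface in a Euclidean ball, of any topology and codimension, in terms of the second variation of its Steklov eigenvalue. It follows that, up to degeneracy, Medvedev's upper bound for the index is attained precisely by the local maximizers of normalized Steklov eigenvalues. In particular, for every $b\geqslant3$ the index and the nullity of a Fraser--Schoen maximizer of genus zero with $b$ boundary components add up to $3b$. The lower bound also holds for maximizers of Laplace eigenvalues on closed surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{free boundary minimal surface} in the unit ball $\B^n$ is a critical point of the area among surfaces with boundary on $\partial\B^n$. Its \textit{(Morse) index} $\Ind$ counts the independent deformations that decrease the area to second order. Its \textit{nullity} $\Nul$ is the dimension of the kernel of the second variation.

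These surfaces also solve a second variational problem. Fraser and Schoen~\cite{FS} showed that they arise from metrics which are extremal for the normalized Steklov eigenvalues $\bar\sigma_j=\sigma_j\cdot\Length(\partial\Sigma)$. This correspondence concerns first variations. The present paper extends it to second variations.

The index has been computed only for special surfaces. It equals $4$ for the critical catenoid~\cite{De,SZ,Tr1} and $5$ for the critical M\"obius band in $\B^4$~\cite{Me}. Recently Tran~\cite{Tr2} and Karpukhin and Schulz~\cite{KS} treated infinite families with large symmetry groups. Platt, Schulz and Wood~\cite{PSW} treated, with computer assistance, a surface $\Upsilon_{61}$ with no symmetries.

A general upper bound was obtained in~\cite{Me}, building on~\cite{EM,Ka,Li}. Let $\Ind_S$ be the number of Steklov eigenvalues less than $1$, and let $\cM(\Sigma)$ be the moduli space of conformal structures.

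\begin{theorem}[Medvedev~\cite{Me}]\label{med}
A free boundary minimal surface $\Sigma$ in $\B^n$ satisfies
$$
\Ind\leqslant n\Ind_S+\dim\cM(\Sigma).
$$
\end{theorem}

Equality holds for the critical catenoid and the critical M\"obius band. These two surfaces maximize $\bar\sigma_1$ in their topological types~\cite{FS}. Our main results explain this coincidence for every topology and every eigenvalue. Below, $\Sigma$ is a compact connected surface with non-empty boundary, orientable or not, and $\chi$ is its Euler characteristic.

\begin{theorem}\label{max}
Let $g$ be a local maximizer of $\bar\sigma_j$ on $\Sigma$, $j\geqslant1$, scaled so that $\sigma_j(g)=1$. Let $m$ be the multiplicity of this eigenvalue and $k$ the number of eigenvalues less than $1$. Then there is a branched free boundary minimal immersion $u\colon\Sigma\to\B^m$ by $\sigma_j$-eigenfunctions such that
\begin{equation}\label{lower}
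\Ind(u)+\Nul(u)\geqslant mk-3\chi+\frac{m(m-1)}2-2\beta,
\end{equation}
where $\beta$ is the total branching order of $u$.
\end{theorem}

If $\chi<0$ then $\dim\cM(\Sigma)=-3\chi$, and $m(m-1)/2$ is the dimension of the rotation group. So if moreover $u$ is unbranched and all its Jacobi fields come from rotations, then equality holds in Theorem~\ref{med}. The converse is also true.

\begin{theorem}\label{conv}
Let $u\colon\Sigma\to\B^n$ be a branched free boundary minimal immersion. Let $g$ be a metric in its conformal class inducing the same length element on $\partial\Sigma$, and put $k=\Ind_S(u)$. If $\Ind(u)=nk+\dim\cM(\Sigma)$, then $g$ is a local maximizer of $\bar\sigma_k$.

The maximum is strict. That is, a nearby metric with the same value of $\bar\sigma_k$ is, up to a diffeomorphism, conformal to $g$ with a conformal factor that is constant on $\partial\Sigma$.
\end{theorem}

In genus zero the statements become simple.

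\begin{theorem}\label{zero}
Let $\Sigma\subset\B^3$ be an embedded free boundary minimal surface of genus zero with $b\geqslant3$ boundary components.
\begin{enumerate}
\item If $\Sigma$ is a local maximizer of $\bar\sigma_1$, then $\Ind(\Sigma)+\Nul(\Sigma)=3b$.
\item If $\Ind(\Sigma)=3b-3$, then $\Sigma$ is a strict local maximizer of $\bar\sigma_1$.
\end{enumerate}
\end{theorem}

The bound $\Ind+\Nul\leqslant3b$ was proved in~\cite{PSW}, where it is shown to be attained for $b=3$ and $b=61$. Global maximizers of $\bar\sigma_1$ in genus zero exist for all $b$ and are embedded in $\B^3$ (see \cite[Corollary 1.11]{KKMS} and \cite[Proposition 8.1]{FS}). Hence that bound is attained for every $b\geqslant3$, by surfaces whose shape and symmetries are unknown. The index computations in~\cite{PSW,Tr2} now give the following.

\begin{corollary}
The surface $\Upsilon_{61}$, whose symmetry group is trivial, is a strict local maximizer of $\bar\sigma_1$. The prismatic $b$-noids of~\cite{Tr2} are strict local maximizers for $b=3$, and are not local maximizers for any $b\geqslant4$.
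\end{corollary}

Indeed, $\Upsilon_{61}$ has index $180=3\cdot61-3$, and a $b$-noid has index $2b$ and nullity $3$.

\subsection{Discussion}

Theorem~\ref{max} comes from an identity which holds for every free boundary minimal surface and computes the defect in Theorem~\ref{med}.

Call an infinitesimal deformation of the metric \textit{admissible} if, to first order, it keeps the coordinate functions in an eigenspace with eigenvalue $1$. Admissibility imposes a finite number $r$ of linear conditions. On admissible deformations there is a quadratic form $\cH$, the second variation of the Steklov eigenvalue averaged over the coordinate functions. Let $p$ be its number of positive directions and $z$ its nullity modulo diffeomorphisms. Let $s$ be the dimension of the symmetry group of the Steklov problem, so that $s=0$ when $\chi<0$. Precise definitions are in Section~\ref{notation}.

\begin{theorem}\label{formula}
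Let $u\colon\Sigma\to\B^n$ be a branched free boundary minimal immersion. Put $k=\Ind_S(u)$ and let $m$ be the multiplicity of the Steklov eigenvalue $1$. Then
\begin{gather*}
\Ind(u)=nk-3\chi+s-p-z,\\
\Ind(u)+\Nul(u)=n(k+m)-3\chi-2\beta-r-p.
\end{gather*}
\end{theorem}

Thus each direction in which the eigenvalue fails to decrease lowers the index by exactly one. The same method applies to closed surfaces.

\begin{theorem}\label{closed}
Let a metric on a closed connected surface, possibly with conical singularities, be a local maximizer of the normalized Laplace eigenvalue $\bar\lambda_j$, $j\geqslant1$. Let $m$ be the multiplicity of $\lambda_j$ and $k$ the number of smaller eigenvalues. Then there is a branched minimal immersion into $\mathbb S^{m-1}$ by $\lambda_j$-eigenfunctions which satisfies~\eqref{lower}.
\end{theorem}

Maximizers of $\bar\lambda_1$ exist on all closed surfaces~\cite{Pe,KPS}, so this applies to every topological type.

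The closest earlier result that we know is due to Karpukhin, Nahon, Polterovich and Stern~\cite{KNPS}. On closed surfaces they showed that maximal Morse index implies quantitative stability of a $\bar\lambda_1$-maximizer. The proof of Theorem~\ref{conv} adapts their idea. The new direction is the opposite one, from maximality of the eigenvalue to a lower bound on the index and nullity.

We also use the comparison between area and energy of Ejiri and Micallef~\cite{EM}, and the energy as a function of both the map and the conformal structure, as in~\cite{KS,PSW}. Section~\ref{aux} is an infinite-dimensional version of the classical inertia count for Lagrange multipliers (compare~\cite{Ma}). Lemma~\ref{soft} is a second-order condition of a kind familiar in optimization (compare~\cite{Ar}).

Two limitations should be stated. First, we do not exclude degenerate maximizers, so Theorem~\ref{max} controls $\Ind+\Nul$ rather than $\Ind$. Second, we do not prove the conjectures, recorded in~\cite{Me}, that the critical catenoid and the critical M\"obius band are characterized by their indices. Theorem~\ref{formula} only restates them as upper bounds on $p+z$. For example, an embedded surface of genus zero with $b\geqslant3$ has index four exactly when $p+z=3b-7$.

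\subsection{Plan of the paper}
Section~\ref{notation} fixes the notation and Section~\ref{prelim} recalls known facts. Section~\ref{tech} compares area and energy. Section~\ref{aux} contains an auxiliary duality theorem and the proof of Theorem~\ref{formula}. Theorem~\ref{max} is proved in Section~\ref{secmax}, and Theorems~\ref{conv} and~\ref{zero} in Section~\ref{secconv}. Section~\ref{secclosed} treats closed surfaces.

\section{Notation and definitions}\label{notation}

For a symmetric bilinear form $q$ we write $q(x)=q(x,x)$. We denote by $\ind q$, $\iota(q)$ and $\pi(q)$ the maximal dimensions of subspaces on which $q<0$, $q\leqslant0$ and $q>0$ respectively. We denote by $\nul q$ the dimension of its kernel.

\begin{itemize}
\item The Steklov eigenvalues are $0=\sigma_0<\sigma_1\leqslant\cdots$. A metric is a \textit{local maximizer} of $\bar\sigma_j$ if it maximizes $\bar\sigma_j$ in a $C^\infty$-neighbourhood.

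\item $u=(u^1,\dots,u^n)\colon\Sigma\to\B^n$ is a branched free boundary minimal immersion. By the Hopf lemma it has no boundary branch points. We fix a smooth metric $g$ in its conformal class such that $\partial_\eta u=u$ on $\partial\Sigma$, where $\eta$ is the outward unit conormal. All integrals refer to $g$.

\item The bundle of tangent planes of $u$ and its normal bundle extend smoothly across the branch points. The projections onto them are denoted by $\top$ and $\perp$.

\item The second variation of the area on a normal field $\xi$ is
$$
S(\xi)=\int_\Sigma\left(|(\nabla\xi)^\perp|^2-|(\nabla\xi)^\top|^2\right)-\int_{\partial\Sigma}|\xi|^2 .
$$
We put $\Ind(u)=\ind S$ and $\Nul(u)=\nul S$.

\item For a function $\varphi$ and for $V\in H^1:=H^1(\Sigma,\R^n)$ we put
$$
S_S(\varphi)=\int_\Sigma|\nabla\varphi|^2-\int_{\partial\Sigma}\varphi^2,\qquad S_E(V)=\sum_iS_S(V^i).
$$
Thus $k=\Ind_S(u)=\ind S_S$. The space $E=\ker S_S$ has dimension $m$ and contains the functions $u^i$.

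\item $H^1=H_-\oplus H_0\oplus H_+$. Here $H_-$ consists of the maps whose components are combinations of eigenfunctions with eigenvalue less than $1$, and $H_0=E^n$. The space $H_+$ is their orthogonal complement with respect to the product of $L^2(\partial\Sigma)$. The splitting is $S_E$-orthogonal, $\dim H_-=nk$, $\dim H_0=nm$, and $S_E$ is coercive on $H_+$.

\item $\cP$ is the space of \textit{deformations} $\Theta=(h,\rho)$, where $h$ is a smooth trace-free symmetric endomorphism of $T\Sigma$ and $\rho\in C^\infty(\partial\Sigma)$. For $\rho>-1$, $g_\Theta$ denotes a metric conformal to $g(e^{-h}\cdot,\cdot)$ with boundary length element $(1+\rho)\,ds$. Its Dirichlet integral is $\int_\Sigma\langle e^h\nabla\varphi,\nabla\varphi\rangle$, so its Steklov spectrum depends only on $\Theta$.

\item Let $X$ be a vector field tangent to $\partial\Sigma$. Its flow generates the deformation $\Theta_X=(h_X,\rho_X)$, where $-h_X/2$ is the trace-free symmetric part of $\nabla X$ and $\rho_X=\operatorname{div}_{\partial\Sigma}X$. The space of all $\Theta_X$ is $\cD$, and $s=\dim\{X:\Theta_X=0\}$.

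\item For $\Theta\in\cP$ we put
$$
A_\Theta(\varphi,\psi)=\int_\Sigma\langle h\nabla\varphi,\nabla\psi\rangle-\int_{\partial\Sigma}\rho\varphi\psi,\qquad \cA(\Theta,V)=\sum_iA_\Theta(u^i,V^i).
$$

\item $\Theta$ is \textit{admissible} if $\cA(\Theta,\cdot)=0$ on $H_0$. The codimension in $\cP$ of the space of admissible deformations is $r$.

\item For any $\Theta$, the map $V_\Theta\in H_-\oplus H_+$ is defined by $S_E(V_\Theta,\cdot)=-\cA(\Theta,\cdot)$ on $H_-\oplus H_+$. We put
$$
\widetilde\cH(\Theta)=\frac14\int_\Sigma|h|^2|\nabla u|^2-S_E(V_\Theta).
$$
The form $\cH$ is the restriction of $\widetilde\cH$ to admissible deformations. Its kernel contains $\cD$ by Claim~1 below. We put $p=\pi(\cH)$ and $z=\dim(\ker\cH/\cD)$.
\end{itemize}

\section{Preliminaries}\label{prelim}

We use the following standard facts from Teichm\"uller theory (see~\cite{ES}; for non-orientable surfaces one works equivariantly on the orientable cover).

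\begin{proposition}\label{teich}
On vector fields tangent to $\partial\Sigma$, the operator $X\mapsto h_X$ has a kernel of finite dimension $a$ and a cokernel of dimension $d=\dim\cM(\Sigma)$. Moreover $d-a=-3\chi$.

Let $\cT$ be a complement to its image. Then every metric close to $g$ has a pull-back, by a diffeomorphism close to the identity, of the form $g_{(h,\rho)}$ with $h\in\cT$ and $\rho$ small.
\end{proposition}

The cokernel is dual to a space of holomorphic quadratic differentials, and these do not vanish on open sets. We can therefore fix $\cT$ so that its elements vanish near the branch points of $u$. We put $\cP_\cT=\cT\times C^\infty(\partial\Sigma)$.

The next result is needed only for Theorem~\ref{zero}. The statement on the eigenvalue is from~\cite{CG}, and the bound on the multiplicity is from~\cite{FS}.

\begin{theorem}[Chodosh--Gianocca, Fraser--Schoen]\label{CG}
An embedded non-flat free boundary minimal surface of genus zero in $\B^3$ has $\sigma_1=1$, with multiplicity $3$.
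\end{theorem}

\section{Technical results}\label{tech}

For $v\colon\Sigma\to\R^n$ and $\Theta=(h,\rho)$ consider the Lagrangian
$$
F(v,\Theta)=\int_\Sigma\langle e^h\nabla v,\nabla v\rangle-\int_{\partial\Sigma}(1+\rho)(|v|^2-1).
$$
The point $(u,0)$ is critical. Indeed, the derivative in $v$ vanishes because $u^i\in E$. The derivative in $h$ vanishes because $u$ is conformal. The derivative in $\rho$ vanishes because $|u|=1$ on $\partial\Sigma$. Also $F(u,0)=\Length(\partial\Sigma)$.

Since $h^2=\frac12|h|^2\operatorname{Id}$, the quadratic term of $F(u+V,\Theta)$ is
\begin{equation}\label{L}
\cL(V,\Theta)=S_E(V)+2\cA(\Theta,V)+\frac14\int_\Sigma|h|^2|\nabla u|^2 .
\end{equation}
We put
$$
\cE(V,h)=\cL(V,(h,0)),\qquad \cK=\{(V,h)\in H^1\times\cT:\ u\cdot V=0\text{ on }\partial\Sigma\}.
$$
Then $\cL=\cE-2\int_{\partial\Sigma}\rho\,u\cdot V$. The form $\cE$ is a compact perturbation of a coercive form. Hence $\cE|_\cK$ has finite index and nullity, and it is positive on a closed subspace of codimension
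$$
\iota(\cE|_\cK)=\ind\cE|_\cK+\nul\cE|_\cK .
$$

\medskip\noindent
{\bf Claim 1.} Every $\Theta_X$ is admissible and lies in $\ker\cH$.

\begin{proof}
The functional $F$ is invariant when the map, the conformal class and the boundary measure are pulled back by the same diffeomorphism. Differentiating this invariance at the critical point shows that $(du(X),\Theta_X)\in\ker\cL$.

Pairing with $(V,0)$ gives $S_E(du(X),\cdot)=-\cA(\Theta_X,\cdot)$ on $H^1$. So $\Theta_X$ is admissible and $du(X)-V_{\Theta_X}\in H_0$. Pairing with $(V_\Theta,\Theta)$ for an admissible $\Theta$ then gives $\cH(\Theta_X,\Theta)=0$.
\end{proof}

Locally $du$ orients the tangent planes of $u$. A linear map from $T\Sigma$ to these planes therefore splits into a complex linear and an antilinear part, and the splitting does not depend on the local orientation of $\Sigma$. Let $DV$ be the antilinear part of $(\nabla V)^\top$, and put
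$$
w(V,h)=DV+\tfrac12\,du\circ h .
$$

\medskip\noindent
{\bf Claim 2.} On $\cK$ one has $\cE(V,h)=S(V^\perp)+2\int_\Sigma|w(V,h)|^2$.

\begin{proof}
This is the Ejiri--Micallef formula~\cite{EM,Li}. Points have zero capacity, so we may assume that $V$ is smooth and vanishes near the branch points.

Let $u_t=u+tV-\frac{t^2}2|V|^2u$. Then $|u_t|=1+O(t^3)$ on $\partial\Sigma$, so the second derivative of the area of $u_t$ at $t=0$ is $S(V^\perp)$. Computing it directly in the induced metric gives
$$
\int_\Sigma\left(|(\nabla V)^\perp|^2+2\det(\nabla V)^\top\right)-\int_{\partial\Sigma}|V|^2 .
$$
Since $2\det(\nabla V)^\top=|(\nabla V)^\top|^2-2|DV|^2$, we get $S(V^\perp)=S_E(V)-2\int_\Sigma|DV|^2$.

Finally, $du\circ h$ is antilinear and $|du\circ h|^2=\frac12|h|^2|\nabla u|^2$. Completing the square in~\eqref{L} proves the claim.
\end{proof}

\noindent
{\bf Claim 3.} One has $\ind\cE|_\cK=\Ind(u)$ and $\nul\cE|_\cK=\Nul(u)+a+2\beta$.

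\begin{proof}
By density and elliptic regularity it suffices to consider smooth elements of $\cK$. By Claim~2 it is then enough to show that the map $(V,h)\mapsto(V^\perp,w(V,h))$ is onto and has a kernel of dimension $a+2\beta$. Every normal field satisfies the boundary constraint, so we need only study $w$ on pairs $(W,h)\in\cK$ with $W$ tangent to $u$.

Away from the branch points $W=du(X)$, where $X$ is tangent to $\partial\Sigma$, and
\begin{equation}\label{w}
w(W,h)=\tfrac12\,du\circ(h-h_X).
\end{equation}
Near a branch point of order $l$ choose a complex coordinate $\zeta$ with $u_\zeta=\zeta^lZ$, where $Z$ is holomorphic and nowhere zero. Then $W=\operatorname{Re}(fZ)$ for a smooth complex function $f$, and $D$ acts as $f\mapsto f_{\bar\zeta}$.

To attain a prescribed value of $w$, first solve the $\bar\partial$-equation near the branch points and cut off the solution. The remaining error has the form $\frac12du\circ h'$ with $h'$ smooth. By the choice of $\cT$ we can write $h'=h-h_X$ with $h\in\cT$. This proves surjectivity.

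If $w(W,h)=0$, then $f$ is holomorphic near each branch point, so $X$ has a pole of order at most $l$ there. The possible principal parts form a real vector space of dimension $2\beta$, and all of them occur. Indeed, cut off given principal parts to obtain a field $X_0$. Then $h_{X_0}$ is smooth, so $h_{X_0}=h_{X_1}+h$ with $X_1$ smooth and $h\in\cT$. The field $W=du(X_0-X_1)$ is smooth, and $w(W,h)=0$ by~\eqref{w}.

If all the principal parts vanish, then $X$ is smooth and $h_X=h\in\cT$. Hence $h=h_X=0$, which leaves $a$ dimensions.
\end{proof}

\section{An auxiliary theorem}\label{aux}

Let $r_\cT$ be the codimension in $\cP_\cT$ of its admissible elements. Let $p_\cT$ and $z_\cT$ be the number of positive directions and the nullity of the restriction of $\cH$ to these elements.

\begin{theorem}\label{dual}
One has
\begin{gather}
\iota(\cE|_\cK)=n(k+m)+d-r_\cT-p_\cT,\label{d1}\\
\nul\cE|_\cK=nm-r_\cT+z_\cT.\label{d2}
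\end{gather}
\end{theorem}

The idea is to diagonalize $\cL$ in two orders. Eliminating $\rho$ first gives $\cE|_\cK$, while eliminating $V$ first gives $\cH$. Since $\cL$ has infinitely many directions of both signs, we first regularize it.

\begin{proof}
For $t>0$ and $\rho\in L^2(\partial\Sigma)$ put
$$
\cE_t=\cE+t\int_{\partial\Sigma}(u\cdot V)^2,\qquad \cL_t=\cL-\frac1t\int_{\partial\Sigma}\rho^2 .
$$
Then
\begin{equation}\label{sq}
\cL_t=\cE_t-\frac1t\int_{\partial\Sigma}(\rho+t\,u\cdot V)^2 .
\end{equation}
Write $I=\iota(\cE|_\cK)$.

\smallskip
\textit{Step 1: $\iota(\cE_t)=I$ on $H^1\times\cT$ for all large $t$.}
Clearly $\iota(\cE_t)\geqslant I$. Choose $I$ continuous functionals on $\cK$ such that $\cE$ is positive on their common kernel. Extend them to $H^1\times\cT$, and let $\mathcal X$ be the common kernel of the extensions. It suffices to show that $\cE_t$ is positive on $\mathcal X$ for large $t$.

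Otherwise there are $t_i\to\infty$ and unit vectors $(V_i,h_i)\in\mathcal X$ with $\cE_{t_i}(V_i,h_i)\leqslant0$. We may assume that they converge weakly to some $(V,h)$. Then $h_i\to h$, and $V_i\to V$ in $L^2(\Sigma)$ and in $L^2(\partial\Sigma)$.

The form $\cE$ is bounded on unit vectors, so $u\cdot V=0$ on $\partial\Sigma$. By lower semicontinuity $\cE(V,h)\leqslant0$. Hence $(V,h)=0$. It follows that $\cE(V_i,h_i)=\int_\Sigma|\nabla V_i|^2+o(1)$, so $V_i\to0$ in $H^1$. This is a contradiction.

\smallskip
\textit{Step 2: eliminating $\rho$.}
The space $Y=(H_-\oplus H_0)\times\cT$ has dimension $N=n(k+m)+d$. For $y=(U,h)\in Y$ put
$$
R_t(y)=\min_{W\in H_+}\cE_t(U+W,h),\qquad G_t(y,\rho)=\min_{W\in H_+}\cL_t(U+W,(h,\rho)).
$$
Both minima exist because $S_E$ is coercive on $H_+$. The form $\cE_t$ is the direct sum of $R_t$ and a positive form. Hence $\pi(R_t)=N-I$ for large $t$.

We have $G_t(0,\rho)\leqslant-t^{-1}\int_{\partial\Sigma}\rho^2$, so $G_t(y,\cdot)$ has a unique maximum. At this maximum, with the minimizing $W$, the form $\cL_t$ is stationary in both $\rho$ and $W$. By~\eqref{sq} this means that $\rho=-t\,u\cdot(U+W)$ and that $W$ minimizes $\cE_t$. Thus $\max_\rho G_t(y,\rho)=R_t(y)$.

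So $G_t$ is the direct sum of $R_t$ and a negative form. For large $t$ we get
\begin{equation}\label{first}
\pi(G_t)=N-I .
\end{equation}

\smallskip
\textit{Step 3: eliminating $V$.}
Write $U=v+e$ with $v\in H_-$ and $e\in H_0$, and let $v_\Theta$ be the $H_-$-component of $V_\Theta$. Completing the square in~\eqref{L} gives
$$
G_t=S_E(v-v_\Theta)+\widetilde\cH_t(\Theta)+2\cA(\Theta,e),\qquad \widetilde\cH_t=\widetilde\cH-\frac1t\int_{\partial\Sigma}\rho^2 .
$$
The first term is negative definite in the variable $v-v_\Theta$. Hence $\pi(G_t)=\pi(q)$, where $q(\Theta,e)=\widetilde\cH_t(\Theta)+2\cA(\Theta,e)$.

Choose a complement $P'$ to the admissible deformations, and a subspace $E'\subset H_0$ which $\cA$ pairs perfectly with $P'$. Both have dimension $r_\cT$. On $P'\oplus E'$ the form $q$ is non-degenerate and $E'$ is isotropic, so its signature there is $(r_\cT,r_\cT)$.

On the $q$-orthogonal complement of $P'\oplus E'$, the deformation $\Theta$ is admissible and $q=\widetilde\cH_t(\Theta)$. Every admissible $\Theta$ occurs in this complement. Therefore
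$$
\pi(G_t)=r_\cT+\pi\big(\widetilde\cH_t|_{\text{admissible}}\big).
$$

As $t\to\infty$ the last term increases to $p_\cT$. Indeed, $\widetilde\cH_t\leqslant\widetilde\cH$, and a finite-dimensional positive subspace for $\cH$ is positive for $\widetilde\cH_t$ when $t$ is large. Allowing $\rho\in L^2$ changes neither $r_\cT$ nor $p_\cT$, since smooth functions are dense and all the forms are continuous. Together with~\eqref{first} this proves~\eqref{d1}.

\smallskip
\textit{Step 4: the kernel.}
An element $(V,h)$ of $\ker\cE|_\cK$ solves the elliptic problem
$$
\Delta V=-\operatorname{div}(h\nabla u)\ \text{ in }\Sigma,\qquad u\cdot V=0,\quad \partial_\eta V+du(h\eta)-V\parallel u\ \text{ on }\partial\Sigma .
$$
In particular it is smooth. Define $\rho$ by $\partial_\eta V+du(h\eta)-V=\rho u$. This identifies $\ker\cE|_\cK$ with the kernel of $\cL$ on $H^1\times\cP_\cT$.

A pair $(V,\Theta)$ lies in this kernel if and only if three conditions hold:
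\begin{itemize}
\item $\Theta$ is admissible;
\item $V=V_\Theta+e$ for some $e\in H_0$;
\item $\widetilde\cH(\Theta,\cdot)+\cA(\cdot,e)=0$ on $\cP_\cT$.
\end{itemize}
The last equation can be solved for $e$ exactly when $\widetilde\cH(\Theta,\cdot)$ vanishes on the admissible elements of $\cP_\cT$. Its solutions then form an affine space of dimension $nm-r_\cT$. This proves~\eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
We have $\cP=\cD+\cP_\cT$. The intersection $\cD\cap\cP_\cT=\{\Theta_X:h_X=0\}$ has dimension $a-s$. By Claim~1,
$$
r_\cT=r,\qquad p_\cT=p,\qquad z_\cT=z+a-s .
$$
Claim~3 and~\eqref{d1} now give
$$
\Ind(u)+\Nul(u)+a+2\beta=n(k+m)+d-r-p .
$$
Subtracting~\eqref{d2} from~\eqref{d1} gives $\Ind(u)=nk+d-a+s-p-z$. It remains to use $d-a=-3\chi$.
\end{proof}

\section{Proof of Theorem~\ref{max}}\label{secmax}

At a maximizer the eigenvalue is multiple and hence not differentiable. There may also be many immersions by eigenfunctions. The next lemma selects one for which a second-order condition holds.

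\begin{lemma}\label{soft}
Let $M$ be a smooth map from a neighbourhood of $0$ in a Euclidean space $P$ to symmetric $m\times m$ matrices. Write $M=M_1+M_2+O(|\Theta|^3)$ with $M_1$ linear and $M_2$ quadratic. Suppose that $M(\Theta)$ is never positive definite.

Then there are a matrix $\Lambda\geqslant0$ of trace $1$ and a subspace $P_0\subset P$ of codimension less than $m(m+1)/2$ such that
$$
\tr(\Lambda M_1)=0\ \text{ on }P,\qquad M_1=0\ \text{ and }\ \tr(\Lambda M_2)\leqslant0\ \text{ on }P_0 .
$$
\end{lemma}

\begin{proof}
Let $f_\varepsilon(B)=-\varepsilon\log\tr e^{-B/\varepsilon}$. This function satisfies
$$
f_\varepsilon(B)\leqslant\lambda_{\min}(B),\qquad f_\varepsilon(0)=-\varepsilon\log m,\qquad f_\varepsilon(B+c\operatorname{Id})=f_\varepsilon(B)+c .
$$
Its gradient $e^{-B/\varepsilon}/\tr e^{-B/\varepsilon}$ is non-negative and has trace $1$.

Let $\Theta_\varepsilon$ maximize $f_\varepsilon(M(\Theta))-|\Theta|^4$ on a small closed ball. Comparing with $\Theta=0$ gives $|\Theta_\varepsilon|^4\leqslant\varepsilon\log m$. So $\Theta_\varepsilon\to0$, and it is an interior point for small $\varepsilon$. Let $\Lambda_\varepsilon$ be the gradient of $f_\varepsilon$ at $M(\Theta_\varepsilon)$. The first-order condition gives $\tr(\Lambda_\varepsilon\,dM(\Theta_\varepsilon))\to0$.

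Let $P_\varepsilon$ be the space of those $\xi$ for which $dM(\Theta_\varepsilon)\xi$ is a multiple of the identity. Its codimension is less than $m(m+1)/2$. For $\xi\in P_\varepsilon$, the rule $f_\varepsilon(B+c\operatorname{Id})=f_\varepsilon(B)+c$ shows that the second derivative of $f_\varepsilon\circ M$ along $\xi$ involves only the gradient of $f_\varepsilon$. The second-order condition is therefore
$$
\tr\big(\Lambda_\varepsilon\,d^2M(\Theta_\varepsilon)(\xi,\xi)\big)\leqslant12|\Theta_\varepsilon|^2|\xi|^2 .
$$

Along a subsequence, $\Lambda_\varepsilon\to\Lambda$ and $P_\varepsilon\to P_0$ in a Grassmannian. On $P_0$ the matrix $M_1$ is a multiple of the identity. Since $\tr(\Lambda M_1)=0$, it vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
We have $\sigma_k(g)=\sigma_j(g)=1$, and $\sigma_k\leqslant\sigma_j$ for every metric. Hence $g$ is a local maximizer of $\bar\sigma_k$. The objects $S_S$, $E$, $\cP$ and $A_\Theta$ depend only on $g$, so they are already defined.

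\smallskip
\textit{Step 1: reduction to matrices.}
Let $P$ be a finite-dimensional space of deformations with $\int_{\partial\Sigma}\rho=0$. These preserve the boundary length, so $\sigma_k(g_\Theta)\leqslant1$ for small $\Theta\in P$. Consider
\begin{align*}
S_\Theta(\varphi)&=\int_\Sigma\langle e^h\nabla\varphi,\nabla\varphi\rangle-\int_{\partial\Sigma}(1+\rho)\varphi^2\\
&=S_S(\varphi)+A_\Theta(\varphi)+\frac14\int_\Sigma|h|^2|\nabla\varphi|^2+O(|\Theta|^3).
\end{align*}

Let $E^\perp\subset H^1(\Sigma)$ be the orthogonal complement of $E$ with respect to the product of $L^2(\partial\Sigma)$. For small $\Theta$ the form $S_\Theta$ is non-degenerate of index $k$ on $E^\perp$. Hence each $\varphi\in E$ has a unique correction $\psi\in E^\perp$ such that $\varphi+\psi$ is $S_\Theta$-orthogonal to $E^\perp$.

Put $M(\Theta)(\varphi)=S_\Theta(\varphi+\psi)$. This is a quadratic form on $E$ which depends smoothly on $\Theta$. The form $S_\Theta$ is the direct sum of $M(\Theta)$ and $S_\Theta|_{E^\perp}$. If $M(\Theta)$ were positive definite, then $S_\Theta$ would have index $k$ and no kernel, that is, $\sigma_k(g_\Theta)>1$. So Lemma~\ref{soft} applies.

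The first terms of the expansion of $M$ are
\begin{equation}\label{M}
M_1(\Theta)=A_\Theta|_E,\qquad M_2(\Theta)(\varphi)=\frac14\int_\Sigma|h|^2|\nabla\varphi|^2-S_S(\psi_1),
\end{equation}
where $\psi_1\in E^\perp$ solves $S_S(\psi_1,\cdot)=-A_\Theta(\varphi,\cdot)$ on $E^\perp$.

\smallskip
\textit{Step 2: choice of the immersion.}
For each $P$, the matrices $\Lambda$ satisfying the conclusion of Lemma~\ref{soft} form a non-empty compact set. This set can only shrink when $P$ is enlarged, because the subspace $P_0$ of the larger space can be intersected with the smaller one. By compactness, a single $\Lambda$ works for all $P$.

Since $\Lambda\geqslant0$, there are $u^1,\dots,u^m\in E$, not all zero, such that $\tr(\Lambda B)=\sum_iB(u^i)$ for every quadratic form $B$ on $E$. The condition $\tr(\Lambda M_1)=0$ becomes
$$
\int_\Sigma\langle h\nabla u,\nabla u\rangle=\int_{\partial\Sigma}\rho|u|^2\qquad\text{whenever }\int_{\partial\Sigma}\rho=0 .
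$$
So $u$ is conformal and $|u|$ is constant on $\partial\Sigma$. After multiplication by a constant, $u$ is a branched free boundary minimal immersion into $\B^m$. By~\eqref{M}, $\widetilde\cH$ is a positive multiple of $\tr(\Lambda M_2)$.

\smallskip
\textit{Step 3: the count.}
Let $P^+\subset\cP_\cT$ be a $p_\cT$-dimensional space of admissible deformations on which $\cH>0$. Let $P'$ be a complement in $\cP_\cT$ to the admissible deformations. Apply Step~2 to the subspace of $P^+\oplus P'$ defined by $\int_{\partial\Sigma}\rho=0$.

This gives a subspace $P_0$ of codimension at most $m(m+1)/2$ in $P^+\oplus P'$, on which $A_\Theta|_E=0$ and $\widetilde\cH\leqslant0$. The first property makes the elements of $P_0$ admissible, so $P_0\subset P^+$. The second property then forces $P_0=0$. Hence
\begin{equation}\label{rp}
r_\cT+p_\cT\leqslant\frac{m(m+1)}2 .
\end{equation}
Now Claim~3 and~\eqref{d1} with $n=m$ yield
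$$
\Ind(u)+\Nul(u)\geqslant m(k+m)+d-a-2\beta-\frac{m(m+1)}2 .
$$
This is~\eqref{lower}.
\end{proof}

\section{Proofs of Theorems~\ref{conv} and~\ref{zero}}\label{secconv}

\begin{proof}[Proof of Theorem~\ref{conv}]
By Claim~3 there is a space of dimension $nk+d$, consisting of smooth elements of $\cK$, on which $\cE<0$. Its projection to $H_-\times\cT$ is injective, since $\cE(V,0)=S_E(V)\geqslant0$ when $V$ has no $H_-$-component. By dimension the projection is bijective. So the elements of this space can be written as $(V(v,h),h)$ with $v\in H_-$ and $h\in\cT$.

Define
$$
u_{v,h}=\frac{u+V}{\sqrt{1+|V|^2}},\qquad V=V(v,h).
$$
Then $|u_{v,h}|=1$ on $\partial\Sigma$ and $u_{v,h}=u+V+O(|V|^2)$. Since $(u,0)$ is a critical point of $F$, there are $c,\delta>0$ such that for $|v|,|h|\leqslant\delta$
\begin{equation}\label{en}
\int_\Sigma\langle e^h\nabla u_{v,h},\nabla u_{v,h}\rangle=F(u_{v,h},(h,0))\leqslant\Length(\partial\Sigma)-c\left(|v|^2+|h|^2\right).
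\end{equation}

By Proposition~\ref{teich} it suffices to consider metrics $g_\Theta$ with small $\Theta=(h,\rho)\in\cP_\cT$. Since $\sigma_{k-1}(g)<1=\sigma_k(g)$, the span of the first $k$ eigenfunctions of $g_\Theta$ has a basis $\varphi_0^\Theta,\dots,\varphi_{k-1}^\Theta$ that depends continuously on $\Theta$. Consider the map
$$
H_-\ni v\longmapsto\Big(\int_{\partial\Sigma}(1+\rho)\,u_{v,h}^i\,\varphi_l^\Theta\Big)_{i,l}\in\R^{nk}.
$$
For $\Theta=0$ it vanishes at $v=0$, and its differential there is invertible. After decreasing $\delta$, degree theory gives a zero $v$ with $|v|\leqslant\delta$ for every sufficiently small $\Theta$.

For this $v$ the components of $u_{v,h}$ are test functions for $\sigma_k(g_\Theta)$. Summing over the components and using~\eqref{en}, we get
$$
\bar\sigma_k(g_\Theta)=\sigma_k(g_\Theta)\int_{\partial\Sigma}(1+\rho)|u_{v,h}|^2\leqslant\bar\sigma_k(g)-c\left(|v|^2+|h|^2\right).
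$$

If $\bar\sigma_k(g_\Theta)=\bar\sigma_k(g)$, then $v=0$ and $h=0$, and the $u^i$ are $\sigma_k$-eigenfunctions of $g_\Theta$. Thus $u=\partial_\eta u=\sigma_k(g_\Theta)(1+\rho)u$ on $\partial\Sigma$, and $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
By Theorem~\ref{CG}, $k=1$ and $n=m=3$. Also $d=3b-6$. Part (2) is therefore a case of Theorem~\ref{conv}.

For part (1) we use an elementary fact. A quadratic form on $\R^3$ which is not a multiple of the Euclidean one restricts to such a multiple on at most two planes. Since $\Sigma$ is not flat, it has infinitely many different tangent planes.

The elements of $H_0$ are the maps $Gu$, where $u$ is the inclusion and $G$ is a $3\times3$ matrix. The functional $\cA(\cdot,Gu)$ depends only on the symmetric part of $G$. If it vanishes, then this symmetric part is scalar on every tangent plane and $u\cdot Gu=0$ on $\partial\Sigma$. So the symmetric part is zero. Hence $r=6$, and Theorem~\ref{formula} gives
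$$
\Ind(\Sigma)+\Nul(\Sigma)=3b-p\leqslant3b .
$$

Now let $\Sigma$ be a local maximizer. The immersion provided by Theorem~\ref{max} has the form $Gu$. It is conformal, so $G^TG$ is scalar by the fact above. The boundary condition then makes $G$ orthogonal. Thus~\eqref{lower} applies to $\Sigma$ itself and gives $\Ind(\Sigma)+\Nul(\Sigma)\geqslant3b$.
\end{proof}

\section{Closed surfaces}\label{secclosed}

\begin{proof}[Proof of Theorem~\ref{closed}]
We write the given metric as $\omega g$, where $g$ is smooth and $\omega\geqslant0$ is a smooth function with finitely many zeros. This is the form in which maximizers occur in~\cite{Pe,KPS}. Let $d\mu=\omega\,dv_g$, and scale so that $\lambda_j=1$. Local maximality is used only with respect to the pairs consisting of the conformal class of $g(e^{-h}\cdot,\cdot)$ and the measure $(1+\rho)\mu$, where $\rho\in C^\infty(\Sigma)$.

In Sections~\ref{notation}--\ref{secmax}, replace every integral over $\partial\Sigma$ by the integral over $\Sigma$ with respect to $\mu$. In the definition of $\cK$, impose $u\cdot V=0$ on all of $\Sigma$. Take normal fields tangent to the sphere. We check the steps leading to~\eqref{lower}.

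Steps 1 and 2 of Section~\ref{secmax} give a conformal map $u$ by eigenfunctions with $|u|=1$ on $\Sigma$. From $\Delta u=-\omega u$ we obtain $\omega=|\nabla u|^2$. So $u$ is a branched minimal immersion into $\mathbb S^{m-1}$.

In Claim~2 the maps $u_t$ now satisfy $|u_t|=1+O(t^3)$ everywhere. The term $-\frac{t^2}2|V|^2u$ contributes $-\int_\Sigma|V|^2|\nabla u|^2=-\int_\Sigma|V|^2d\mu$ to the second derivative of the area. Hence Claim~2 holds, with $S$ the second variation of the area in the sphere. The proof of Claim~3 is unchanged, and $d-a=-3\chi$ holds for closed surfaces as well.

Steps 1--3 of the proof of Theorem~\ref{dual} use only two facts about the measure. The embedding $H^1\subset L^2(\mu)$ is compact, and $S_E$ is coercive on $H_+$. Both remain true, so~\eqref{d1} holds. Finally, Step~3 of Section~\ref{secmax} gives~\eqref{rp}, and hence~\eqref{lower}.
\end{proof}

\begin{thebibliography}{KKMS}

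\bibitem[Ar]{Ar} A.~V. Arutyunov, \emph{Optimality conditions: abnormal and degenerate problems}, Kluwer, 2000.

\bibitem[CG]{CG} O.~Chodosh and M.~Gianocca, preprint (2026), Theorem 1.1, as quoted in~\cite{PSW}.

\bibitem[De]{De} B.~Devyver, \emph{Index of the critical catenoid}, Geom. Dedicata 199 (2019), 355--371.

\bibitem[ES]{ES} C.~J. Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[EM]{EM} N.~Ejiri and M.~Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008).

\bibitem[FS]{FS} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. 203 (2016).

\bibitem[Ka]{Ka} M.~Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021).

\bibitem[KKMS]{KKMS} M.~Karpukhin, R.~Kusner, P.~McGrath and D.~Stern, \emph{Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

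\bibitem[KNPS]{KNPS} M.~Karpukhin, M.~Nahon, I.~Polterovich and D.~Stern, \emph{Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}, arXiv:2106.15043.

\bibitem[KPS]{KPS} M.~Karpukhin, R.~Petrides and D.~Stern, \emph{Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces}, preprint (2025).

\bibitem[KS]{KS} M.~Karpukhin and M.~B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem[Li]{Li} V.~Lima, \emph{Bounds for the Morse index of free boundary minimal surfaces}, arXiv:1710.10971.

\bibitem[Ma]{Ma} J.~H. Maddocks, \emph{Restricted quadratic forms, inertia theorems, and the Schur complement}, Linear Algebra Appl. 108 (1988).

\bibitem[Me]{Me} V.~Medvedev, \emph{On the index of the critical M\"obius band in $\mathbb B^4$}, arXiv:2112.04883.

\bibitem[Pe]{Pe} R.~Petrides, \emph{Geometric spectral optimization on surfaces}, preprint (2024).

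\bibitem[PSW]{PSW} D.~Platt, M.~B. Schulz and A.~Wood, \emph{Free boundary minimal surfaces in the unit ball with trivial symmetry group}, arXiv:2611.36108.

\bibitem[SZ]{SZ} G.~Smith and D.~Zhou, \emph{The Morse index of the critical catenoid}, Geom. Dedicata 201 (2019).

\bibitem[Tr1]{Tr1} H.~Tran, \emph{Index characterization for free boundary minimal surfaces}, Comm. Anal. Geom. 28 (2020).

\bibitem[Tr2]{Tr2} H.~Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

\end{thebibliography}

\end{document}
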